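\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Q{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vis}{\operatorname{vis}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hF}{\widehat F}
\newcommand{\fm}{\mathfrak m}

\title{Sharp overlap asymptotics and a phase transition\\ for phylogeny reconstruction from $k$-mer counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well two phylogenies can be told apart from the $k$-mer counts of their leaf sequences, when the sequences have length $m$ and evolve under the two-state symmetric model. Fan, Legried and Roch showed that, for fixed $k$ and a suitable pair of trees, the overlap of the two count distributions does not vanish as $m\to\infty$. We estimate this overlap for every pair of trees and every $k$ outside a window of width $O(\log\log m)$ around $\log_2 m$. Below the window, its negative logarithm is asymptotic, as $k\to\infty$, to an explicit constant times $(1+\theta^2)^k$, where $\theta$ is the largest leaf correlation on which the trees disagree. The sequence length does not enter. Above the window, it is of order $m(1-k^{-1}\log_2 m)$. The optimal error exponent therefore jumps by a power of $m$ at half the word length needed to assemble the sequences.
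\end{abstract}

\section{Introduction}

Many alignment-free methods in phylogenetics replace each input sequence by its vector of $k$-mer counts, which records how often each word of length $k$ occurs~\cite{VA}. This summary is cheap to compute, but it forgets which sites are homologous. Fan, Legried and Roch~\cite{FLR} showed that the loss can be severe. Under the two-state symmetric substitution model, they exhibited two trees for which, at any fixed $k$, the total variation distance between the laws of the counts stays away from $1$ as the sequence length $m$ grows. They asked what happens when $k$ grows with $m$, and identified the dimension of the count vector as an obstacle to extending their local limit argument.

In this paper we give a quantitative answer for arbitrary pairs of trees. The \emph{overlap} of two laws is one minus their total variation distance, that is, the smallest possible sum of the two error probabilities of a test. We show that:
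\begin{quote}
\emph{until $k$ is nearly $\log_2 m$, the logarithm of the overlap is governed to first order by $k$ alone; just above $\log_2 m$, it is nearly linear in $m$.}
\end{quote}
In the first regime we find the exact leading constant. The main difficulty is the lower bound on the overlap. The count vector can have almost $m$ coordinates, and the overlap can be far smaller than the probability that some word does not occur at all. We therefore use no normal approximation. Instead we follow a relative entropy as the sequences grow.

\paragraph{Related work}
The closest earlier result is~\cite[Theorem 1]{FLR}, which follows from the fixed-$k$ case of Theorem~\ref{T:main} below. Our proof does not rely on it. Consistent $k$-mer methods that first cut the sequences into blocks were given in~\cite{DR,ARS}. They use positional information that is unavailable here.

If the $k$-mers at different positions were independent, testing two correlated sequences against two independent ones would be a \emph{broken sample problem}. For that problem, Bai and Hsing~\cite{BH} expressed the second moment of the likelihood ratio through the singular values of the channel. Jiao, Wu and Xu~\cite{JWX} obtained sharp detection thresholds and analyzed spectral tests. The quantity $(1+\theta^2)^k$ is the corresponding sum of squared singular values, and our test in Section~\ref{S:test} is a truncated spectral test. The second moment formula uses independent samples and a product null hypothesis, and we have neither.

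A uniform binary sequence is determined by its $k$-mer counts once $k$ is about $2\log_2 m$~\cite{DFS,AMRW}. From that literature we borrow the description of sequences with given counts as Eulerian trails~\cite{Pev}.

Several other ingredients adapt known ideas. The overall scheme is a version of Yau's relative entropy method~\cite{Yau}, and the tilt that produces the sharp constant is modeled on the F\"ollmer drift (see~\cite{Leh}). Lemma~\ref{L:smooth} combines the entropy argument for random walks~\cite{KV,BDKY} with the extraction of a Bernoulli part~\cite{DM}.

\paragraph{Organization}
Section~\ref{S:result} contains the model, the theorem and an outline of the argument. Section~\ref{S:proof} contains the proof, and Section~\ref{S:conclude} describes what remains open. Standard inequalities are collected in the appendix.

\section{Definitions and main result}\label{S:result}

We use the alphabet $\{+,-\}$, identified with $\{1,-1\}$. Logarithms are natural unless a base is shown.

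\paragraph{$k$-mers.}
Occurrences of a word are allowed to overlap.
\begin{definition}
The \textbf{$k$-mer count vector} of $x\in\{\pm\}^m$ is $f_x=(f_x(y))_{y\in\{\pm\}^k}$, where $f_x(y)$ is the number of $i\in\{k,\dots,m\}$ with $x_{i-k+1}\cdots x_i=y$.
\end{definition}

\paragraph{Probabilistic model of sequence evolution.}
Let $T_1,T_2$ be trees with leaf set $[n]$, $n\ge2$, and positive finite edge lengths. Let $d_1,d_2$ be their path metrics on the leaves. In the Cavender--Farris--Neyman (CFN) model, a uniform sign is placed at the root and flips at rate $1$ as it travels along the edges, independently on different branches; see~\cite{Steel}. Let $p_j$ be the law of the leaf signs on $T_j$. Its correlation matrix $\Theta_j$ has entries
\[
\theta_j(u,v)=e^{-2d_j(u,v)}.
\]
The data form an $n\times m$ array $X=(X^v_i)$ whose columns are independent with law $p_j$. Row $X^v$ is the sequence at leaf $v$. Only $F=(f_{X^v})_{v\in[n]}$ is observed, and we write $\cL^{(j)}=\cL^{(j)}_{m,k}$ for its law.

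\paragraph{The overlap exponent.}
Our object of study is
\[
\cE_{m,k}=-\log\big(1-\|\cL^{(1)}-\cL^{(2)}\|_\tv\big)
=-\log\sum_f\cL^{(1)}(f)\wedge\cL^{(2)}(f).
\]
Call a pair of leaves $\{u,v\}$ \emph{discordant} if $d_1(u,v)\ne d_2(u,v)$. If there is no such pair then $p_1=p_2$, so we assume that there is one. Put
\[
\theta=\max\{\theta_1(u,v)\vee\theta_2(u,v):\{u,v\}\text{ discordant}\}\in(0,1),
\]
and let $n_*$ be the number of discordant pairs attaining the maximum.

\begin{theorem}\label{T:main}
Let $T_1,T_2$ be any two trees with $d_1\ne d_2$. There are positive constants $c,C,C_0$, depending only on the trees, such that the following hold for all large $m$.
\begin{enumerate}
\item[(i)] If $1\le k\le\log_2m-C_0\log_2\log m$, then $\cE_{m,k}\le C(1+\theta^2)^k$. If $k=k_m\to\infty$ within this range, then
\begin{equation}\label{main}
\cE_{m,k}=(1+o(1))\,\frac{n_*\theta^2}{8}\,(1+\theta^2)^{k-1}.
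\end{equation}
\item[(ii)] If $\log_2m+\log_2\log m\le k\le m$, then
\[
c\,m\Big(1-\frac{\log_2m}{k}\Big)\le\cE_{m,k}\le C\,m\Big(1-\frac{\log_2m}{k}\Big).
\]
\item[(iii)] For the remaining $k$, we have $\cE_{m,k}\le Cm\log\log m/\log m$.
\end{enumerate}
\end{theorem}

For fixed $k$, part (i) extends the impossibility result of~\cite{FLR} to every pair of trees. For growing $k$, it gives the exact rate at which the overlap vanishes. Taking $k=\lfloor\kappa\log_2m\rfloor$ yields
\[
\lim_{m\to\infty}\frac{\log\cE_{m,k}}{\log m}=
\begin{cases}
\kappa\log_2(1+\theta^2),&0<\kappa<1,\\
1,&\kappa>1,
\end{cases}
\]
which is discontinuous at $\kappa=1$. The theorem also shows that the overlap is exponentially small in $m$, as it is for aligned sequences, if and only if $\liminf k_m/\log_2m>1$.

\medskip
\noindent{\bf Proof sketch.}
A Fourier transform of the counts gives, for each $s\le k$, a family of $\binom{k-1}{s-1}$ uncorrelated vectors with correlation matrix $(\theta_j(u,v)^s)_{u,v}$. If these were Gaussian, we would get~\eqref{main}. The proof justifies this prediction in three steps and treats long words in a fourth.
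\begin{enumerate}
\item \textit{Step 1 (Smoothness):} The law of the counts is insensitive to small shifts (Lemmas~\ref{L:smooth} and~\ref{L:compare}). Consequently, appending columns lowers relative entropy by an amount that controls the gradient of the log-likelihood ratio (Lemma~\ref{L:diss}).
\item \textit{Step 2 (Entropy bound):} Changing the law of a few columns has nearly the same effect on the counts as a very small polynomial reweighting, so its cost is controlled by the same gradient (Lemmas~\ref{L:symbol}--\ref{L:cov}). We grow the array while converting its columns from $p_1$ to $p_2$. This produces one law that is close in relative entropy to both $\cL^{(1)}$ and $\cL^{(2)}$ (Lemma~\ref{L:KL}).
\item \textit{Step 3 (A matching test):} A truncated quadratic form of the counts attains the exponent~\eqref{main} (Lemma~\ref{L:test}).
\item \textit{Step 4 (Long words):} Parts (ii) and (iii) follow by completing and by counting Eulerian trails (Lemmas~\ref{L:longupper} and~\ref{L:longlower}).
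\end{enumerate}

\section{Proof}\label{S:proof}

\subsection{Notation and covariances}\label{S:notation}

Let $\eta=\min_{j,x}p_j(x)>0$. Each $p_j$ has uniform one-leaf marginals, and each $\Theta_j$ is positive definite. Let $\bar\theta<1$ be the largest off-diagonal entry of $\Theta_1$ and $\Theta_2$. A tree metric determines the subtree that it spans, so $p_1$ and $p_2$ have the same marginal on any set of leaves containing no discordant pair.

In Sections~\ref{S:notation}--\ref{S:test}, $k$ lies in the range of part (i), and
\[
N=2^{k-1},\quad\lambda=\frac mN,\quad L=\log m,\quad A=(1+\theta^2)^{k-1},\quad R=\Big\lceil\frac{50L}{\log\lambda}\Big\rceil .
\]
Thus $L^{C_0}\le\lambda\le m$. Constants $c,C$ may change from line to line. In these sections they depend on the trees but not on $C_0$. We choose $C_0$ last, so large that $L^C\le\lambda^{1/100}$ for each of the finitely many exponents $C$ that occur, and then take $m$ large. In particular,
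\begin{equation}\label{params}
k\le2L,\qquad R\le L\wedge Ck,\qquad\lambda^R\ge m^{50},\qquad L^{CR}\le m .
\end{equation}

We consider arrays with $t$ columns, where always $m/L\le t\le m$. Under the \emph{hybrid law} $\Q_{a,t}$ the columns are independent, the first $a$ have law $p_2$, and the others have law $p_1$. Each row is then uniform on $\{\pm\}^t$. We write $\hF$ for the pair consisting of $F$ and the last $k-1$ columns. Adding a vector to $\hF$ means adding it to $F$.

The norms $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ are entrywise. For a tensor $K$ of order at least two, let $\|K\|_*$ be the largest $\ell^1$ norm of a slice obtained by fixing one index, in any position. If $K\cdot K'$ is the contraction of two such tensors along one index, then
\begin{equation}\label{contract}
\|K\cdot K'\|_*\le\|K\|_*\|K'\|_*,\qquad\|K\cdot K'\|_2\le\|K\|_2\|K'\|_* .
\end{equation}
The second inequality follows from Schur's test.

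A \emph{context} is a pair $w=(v,y)\in[n]\times\{\pm\}^{k-1}$. It is \emph{visited} at time $i\ge k$ if $X^v_{i-k+1}\cdots X^v_{i-1}=y$. Define vectors indexed by contexts by
\[
Z_i(w)=X^v_i\,\ind\{w\text{ is visited at time }i\},\qquad M=\sum_{i=k}^tZ_i .
\]
The $Z_i$ are martingale differences under any hybrid law. Their sum is a linear function of the counts, since $M(w)=F(w{+})-F(w{-})$.

Suppose that $\{u,v\}$ is discordant. Let $\psi$ be the joint mass function of the contexts visited by $u$ at time $i$ and by $v$ at time $i'$. Then
\begin{equation}\label{collision}
\|\psi\|_2^2\le\Big(\frac{1+\theta^2}{4}\Big)^{k-1}=\frac A{N^2}.
\end{equation}
Indeed, $\|\psi\|_2^2$ factors over columns. A column shared by the two contexts contributes at most $(1+\theta^2)/4$, and a column in only one contributes $1/2$.

Put $\Sigma_i=N\,\E[Z_iZ_i^{\mathrm T}]$. In the Walsh basis of $\RR^{\{\pm\}^{k-1}}$ this matrix is block diagonal. It has one $n\times n$ block for each set $S\subseteq\{i-k+1,\dots,i\}$ containing $i$, namely the entrywise product of the correlation matrices of the columns in $S$. If all $k$ columns have law $p_j$, we call the matrix $\Sigma^{(j)}$. Its blocks are the entrywise powers $\Theta_j^{\circ s}$, where $s=|S|$, with multiplicities $\binom{k-1}{s-1}$.

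A matrix with this block structure is \emph{radial} if its blocks depend only on $s$. In the original basis, each $(u,v)$ part of a radial matrix is a convolution on $\{\pm\}^{k-1}$. The multiplier $\rho^s$, for $0\le\rho\le1$, corresponds to a nonnegative kernel of mass $\rho$. Set
\[
\Delta=\Sigma^{(2)}-\Sigma^{(1)},\qquad\Lambda=\tfrac12\|\Delta\|_2^2,\qquad
\Gamma=\max_{j=1,2}\tr\big((\Sigma^{(1)})^{-1}\Delta(\Sigma^{(j)})^{-1}\Delta\big).
\]
Whenever $\Sigma_i\in\{\Sigma^{(1)},\Sigma^{(2)}\}$, we put $\zeta_i=N\Sigma_i^{-1}Z_i$.

\begin{lemma}[Covariances]\label{L:covariances}
\leavevmode
\begin{enumerate}
\item[(a)] $\|\Sigma_i\|_*\le n$, $\|(\Sigma^{(j)})^{-1}\|_\op\le C$ and $\|(\Sigma^{(j)})^{-1}\|_*\le L^C$.
\item[(b)] $\Lambda,\Gamma\le CA$. If $k\to\infty$, then $\Lambda\sim n_*\theta^2A$ and $\Gamma\sim2\Lambda$.
\item[(c)] Let $\bar\zeta$ be the average of $\zeta_i$ over a fixed set of at least $m/L^3$ indices. Then $\|\E[\bar\zeta\bar\zeta^{\mathrm T}]\|_\op\le L^C/\lambda$, and $\|\bar\zeta\|_\infty\le L^C/\sqrt\lambda$ with probability at least $1-e^{-L^4}$.
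\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound holds because $\E|Z_i(w)|=1/N$ and $\|Z_i\|_1=n$. By the Schur product theorem, the least eigenvalue of $\Theta_j^{\circ s}$ is at least that of $\Theta_j$, which gives the second. For the third, let $K=\mathrm{Id}-\Sigma^{(j)}$ and write
\[
(\Sigma^{(j)})^{-1}=\sum_{q<r}K^q+K^r(\Sigma^{(j)})^{-1},
\]
where $r\ge1$ is minimal with $\bar\theta^{2r}\le1/k$. The sum has $*$-norm at most $n^r$. The multipliers of the last term are bounded by $C(n\bar\theta^s)^r$. By Parseval's identity, the $\ell^1$ norm of a kernel is at most the $\ell^2$ norm of its multiplier. So the last term has $*$-norm at most $Cn^r(1+\bar\theta^{2r})^{k/2}\le Cn^r\le L^C$.

(b) We have
\[
\Lambda=\sum_{u<v}\sum_{s=1}^k\binom{k-1}{s-1}\big(\theta_1(u,v)^s-\theta_2(u,v)^s\big)^2 .
\]
Expanding the square and using $\sum_s\binom{k-1}{s-1}\rho^s=\rho(1+\rho)^{k-1}$ gives the claims about $\Lambda$. Part (a) gives $\Gamma\le C\Lambda$. There are only $e^{o(k)}=o(A)$ blocks with $s\le k^{2/3}$, and on all others $\Theta_j^{\circ s}=\mathrm{Id}+o(1)$. Hence $\Gamma\sim2\Lambda$.

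(c) The $\zeta_i$ are uncorrelated with covariances $N\Sigma_i^{-1}$, which gives the first claim. For any index set $I$, a coordinate of $\sum_{i\in I}Z_i$ splits, by residue modulo $k$, into $k$ sums of independent centered terms bounded by $1$. Each sum has variance at most $\lambda$. By Bernstein's inequality, the coordinate exceeds $kL^3\sqrt\lambda$ in absolute value with probability at most $2ke^{-cL^6}$. Apply this separately to the indices with $\Sigma_i=\Sigma^{(1)}$ and with $\Sigma_i=\Sigma^{(2)}$, take a union bound, and use (a).
\end{proof}

\subsection{Smoothness of the counts}

\subsubsection{Bubbles}

A \emph{bubble} at leaf $v$ is a vector $f_{y-y'}-f_{y+y'}$, with $y,y'\in\{\pm\}^{k-1}$, placed in the coordinates of $v$. Here $y{\pm}y'$ denotes concatenation. Flipping an entry away from the ends of the array adds or subtracts a bubble. For a context $w=(v,y)$, let $e_w$ be the bubble with left word $y$ and right word ${+}^{k-1}$.

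\begin{lemma}[Coordinates]\label{L:coords}
Every $U$ in the real span of the bubbles satisfies $U=\sum_wU(w{-})\,e_w$. Moreover, $U$ is determined linearly by $(U(w{+})-U(w{-}))_w$.
\end{lemma}

\begin{proof}
Work at one leaf. View a $k$-mer as an edge from its prefix to its suffix of length $k-1$. Then $U$ is a circulation whose entries sum to zero. Let $[x]$ be the unit vector of a $k$-mer $x$, and put $g(y)=f_{y{+}^{k-1}}$. If $x$ has prefix $y$ and suffix $y'$, then
\[
[x]+g(y')-g(y)-[{+}^k]
\]
equals $e_y$ when $x$ ends in $-$, and equals $0$ otherwise. Summing with weights $U(x)$ proves the first claim. If $U(y{+})=U(y{-})$ for all $y$, then these common values form an invariant vector of the uniform walk on the de Bruijn graph. They are therefore constant, and hence zero.
\end{proof}

\subsubsection{Extracting binomial noise}

Call a vector \emph{short} if it is a signed sum of at most $L^5$ bubbles. Write $\tau_\gamma$ for translation of measures by $\gamma$, and put $\nabla_\gamma=\tau_\gamma-1$ and $\beta_\gamma=(\delta_0+\delta_\gamma)/2$.

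\begin{lemma}[Binomial factors]\label{L:smooth}
Let $J$ be an interval of at least $m\lambda^{-1/10}$ columns. Suppose that these columns are independent, each with law $p_1$ or $p_2$, and that all other columns are fixed. Let $\mu$ be the law of $\hF$, and let $q=\lceil\sqrt\lambda\,\rceil$. For any short vectors $\gamma_1,\dots,\gamma_r$ with $r\le L$, there is a probability measure $\mu'$ such that
\[
\mu\ge(1-e^{-L^2})\;\mu'*\beta_{\gamma_1}^{*q}*\dots*\beta_{\gamma_r}^{*q}.
\]
\end{lemma}

\begin{proof}
Cut $J$ into windows of $2k-1$ columns and share the windows equally among the leaves. In a window belonging to $v$, call the entry of $v$ in the middle column \emph{active}. Reveal all other entries. The active entries are then independent, and each takes either sign with probability at least $\eta$. We may therefore generate each one as a fair coin with probability $2\eta$, and from a residual law otherwise. Reveal which entries are fair, and the values of the others.

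Except with probability $ne^{-c|J|/k}$, each leaf has at least $c|J|/k$ fair entries. Up to a revealed translation, their contribution to $\hF$ is $\sum_j\epsilon_jb_j$. Here the $\epsilon_j\in\{0,1\}$ are independent fair coins, and the $b_j$ are revealed bubbles whose left and right words are independent and uniform.

Take $T=N\lceil L^{13}\rceil$ of these terms at one leaf. Lift each bubble $b$ to $\tilde b\in\ZZ^{[k]\times\{\pm\}^k}$ by recording the offset of each $k$-mer in the window. The coins are independent, so the conditional mutual informations satisfy
\[
\sum_{j\le T}I\Big(\epsilon_j;\sum_{i\le T}\epsilon_i\tilde b_i\,\Big|\,\tilde b_1,\dots,\tilde b_T\Big)\le k2^k\log(2T+1).
\]
The right side bounds the entropy of the sum, and the terms on the left are equal. Let $\tilde\nu$ be the law of $\sum_{2\le i\le T}\epsilon_i\tilde b_i$ given the bubbles. Pinsker's inequality gives
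\[
\E\|\nabla_{\tilde b_1}\tilde\nu\|_1\le CL\sqrt{N/T}.
\]
Multiplying the left and right words by fixed sign patterns acts on lifted bubbles by a permutation of coordinates. This action is transitive and preserves their distribution. So the same bound holds with any fixed lifted bubble in place of $\tilde b_1$. It persists when the offsets are forgotten.

A \emph{group} consists of $T$ terms at each leaf. Let $\nu$ be the conditional law of its sum. For a fixed short $\gamma$, the triangle inequality gives $\E\|\nabla_\gamma\nu\|_1\le CL^6\sqrt{N/T}\le1/2$. Hence, with probability at least $1/2$, the measure $\nu'=\nu\wedge\tau_{-\gamma}\nu$ has mass at least $1/2$. Also $\nu'*\beta_\gamma\le\nu$. After one more randomization, a group therefore yields the convolution factor $\beta_\gamma$ with probability at least $1/4$, independently of the other groups.

There are at least $c|J|/(kT)\ge\lambda^{0.8}$ groups, so we can reserve at least $\lambda^{0.7}$ for each $\gamma_j$. By the Chernoff bound, the total probability that some $\gamma_j$ receives fewer than $q$ factors is at most $e^{-L^2}$. Averaging over the revealed variables completes the proof.
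\end{proof}

\begin{lemma}[Local changes]\label{L:compare}
Let $\mu$ be the law of $\hF$ under a hybrid law. Let $\mu'$ be either a translate of $\mu$ by a short vector, or the law of $\hF$ after the laws of at most $L^4$ columns, none among the first or last $k$, are changed arbitrarily. Then $\|(\mu'-2\mu)_+\|_1\le m^{-20}$.
\end{lemma}

\begin{proof}
The binomial tail bound gives $\|(\tau_\gamma\beta_\gamma^{*q}-2\beta_\gamma^{*q})_+\|_1\le e^{-cq}$. So the claim for translates holds for the measures of Lemma~\ref{L:smooth}, and by convexity for their mixtures. In the second case, couple the two arrays to agree on the unchanged columns. Choose $J$ at distance at least $k$ from the changed ones. Given both arrays outside $J$, the two values of $\hF$ differ by a fixed short vector, and the same argument applies.
\end{proof}

\subsubsection{Dissipation of relative entropy}

Put $\omega(y)=y^2\wedge|y|$. Take $2k-1$ independent $p_1$-columns, and let $\gamma$ be the change in their counts when the middle column is replaced by the all-plus column. For a law $\Q$ of the array and a function $\varphi$, define
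\[
\cD_\Q(\varphi)=\E\,\omega\big(\varphi(\hF+\gamma)-\varphi(\hF)\big),
\]
where $\gamma$ is independent of $\hF$. We write $D(\cdot\|\cdot)$ for relative entropy.

\begin{lemma}[Dissipation]\label{L:diss}
Let $\mu,\pi$ be the laws of $\hF$ under $\Q=\Q_{a,t}$ and $\Q_{0,t}$. Let $\varphi=\log(\mu/\pi)$ on their common support, and $\varphi=0$ elsewhere. Let $\mu^+,\pi^+$ be the laws of $\hF$ after $g\ge2k$ independent $p_1$-columns are appended. Then $\|\varphi\|_\infty\le Cm$ and
\[
D(\mu^+\|\pi^+)\le D(\mu\|\pi)-c\,\cD_\Q(\varphi)+m^{-10}.
\]
\end{lemma}

\begin{proof}
The first claim holds because $\eta\le p_1/p_2\le1/\eta$.

Since $p_1\ge\eta(p_1+\delta_+)/2$, we can generate the $k$th new column, with probability $\eta$, by drawing a sample from $p_1$ and letting a fair coin decide whether to replace it by the all-plus column. Reveal all the new randomness except this coin. Convexity and data processing give
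\[
D(\mu^+\|\pi^+)\le(1-\eta)D(\mu\|\pi)+\eta\,\E\,D(\mu*\beta_\gamma\|\pi*\beta_\gamma).
\]
By the chain rule,
\[
D(\mu\|\pi)-D(\mu*\beta_\gamma\|\pi*\beta_\gamma)=\sum_f\frac{\mu(f)+\mu(f+\gamma)}2\,D\big(\mathrm{Ber}(\alpha_f)\|\mathrm{Ber}(\alpha'_f)\big).
\]
Here $\alpha_f=\mu(f)/(\mu(f)+\mu(f+\gamma))$, and $\alpha'_f$ is defined in the same way from $\pi$. By Lemma~\ref{L:compare}, applied with $\pm\gamma$, we have $\alpha_f\in[1/4,3/4]$ outside a set of $\mu$-mass $Cm^{-20}$. For such $f$, the log-odds of $\alpha'_f$ and $\alpha_f$ differ by $\varphi(f+\gamma)-\varphi(f)$. Lemma~\ref{L:info}(c) finishes the proof.
\end{proof}

\subsection{Changing the law of a few columns}

\subsubsection{Symbols}

Under a product law of the columns, the \emph{symbol} of a random variable $Y$ is the formal power series
\[
\sigma_Y(z)=\frac{\E[Ye^{\langle z,M\rangle}]}{\E[e^{\langle z,M\rangle}]}.
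\]
We always discard terms of degree $R$ or more. The term of degree $r$ is represented by the tensor
\begin{equation}\label{cumulant}
\frac1{r!}\sum_{i_1,\dots,i_r}\kappa(Y,Z_{i_1},\dots,Z_{i_r}),
\end{equation}
where $\kappa$ is the joint cumulant.

A cumulant vanishes if its arguments split into two independent families. Hence $\sigma_Y$ depends only on the laws of the columns within distance $Rk$ of those on which $Y$ depends. Similarly, $\sigma_{YY'}=\sigma_Y\sigma_{Y'}$ if $Y$ and $Y'$ depend on sets of columns more than $2Rk$ apart, since the difference is built from the cumulants $\kappa(Y,Y',Z_{i_1},\dots,Z_{i_r})$.

\begin{lemma}[Symbol estimates]\label{L:symbol}
Work under $\Q_{a,t}$.
\begin{enumerate}
\item[(a)] The symbol of $\zeta_i$ is $z+\sum_{r\ge2}\fm_r(z,\dots,z)$, where $\fm_r$ is a tensor of order $r+1$ with $\|\fm_r\|_*\le L^{C(r-1)}$.
\item[(b)] Suppose that $k\le a\le a+d\le t-k$ and $d\le L^4$. Let $Y=\mathrm d\Q_{a+d,t}/\mathrm d\Q_{a,t}-1$. Then $\sigma_Y(z)=\sum_{r\ge2}K_r(z,\dots,z)$, where $K_2=d\Delta/(2N)$ and
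\begin{equation}\label{Kbounds}
\|K_r\|_*\le L^{Cr}/N,\qquad\|K_r\|_2\le L^{Cr}\sqrt A/N .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since the $Z_i$ are martingale differences, the symbol of $Z_i$ starts with $\Sigma_iz/N$. In (b), the vector $M$ is centered under both laws. Thus the terms of degree $0$ and $1$ vanish, and $2K_2$ is the difference of the two covariance matrices of $M$. Increasing $a$ by one increases $\sum_i\Sigma_i$ by $\Delta$, so $K_2=d\Delta/(2N)$.

In~\eqref{cumulant}, fix the times and the leaf of each factor, and expand the cumulant over set partitions. This expresses the coefficient as a combination of tensor products of moment tensors, with total absolute weight at most $L^{Cr}$. A moment tensor without $Y$ is dominated entrywise by the joint mass function of the contexts involved. A moment tensor with $Y$ is a difference of expectations under two hybrid laws, so it is dominated by a sum of two such mass functions. Each single context is uniform on $N$ values. Every product therefore has $*$-norm at most $2/N$. Together with Lemma~\ref{L:covariances}(a) and~\eqref{contract}, this proves the $*$-norm bounds.

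The moment tensor containing $Y$ vanishes unless its leaves include a discordant pair. In that case its $\ell^2$ norm is at most $2\sqrt A/N$ by~\eqref{collision}, because passing to a marginal can only increase the $\ell^2$ norm of a mass function. The other factors have $\ell^2$ norm at most $1$.
\end{proof}

Call a random variable \emph{local} if it depends on at most $L^5$ columns, all at distance at least $2Rk$ from both ends.

\begin{lemma}[Matching symbols]\label{L:match}
Under a hybrid law, let $Y$ be local with $\sigma_Y=0$. Then, for every bounded $\varphi$,
\[
|\E[Y\varphi(\hF)]|\le m^{-9}\,\E|Y|\,\|\varphi\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $E$ be the set of columns within distance $Rk$ of those of $Y$, so that $|E|\le L^8$. Choose an interval $J$ as in Lemma~\ref{L:smooth} at distance at least $k$ from $E$, and condition on the columns outside $E\cup J$. Write $\hF=\hF_0+U$, where $\hF_0$ is computed after setting the columns in $E$ to all-plus. Then $\hF_0$ depends only on $J$, and $(Y,U)$ depends only on $E$. By Lemma~\ref{L:coords}, $U$ is a signed sum of at most $\ell=2kn|E|$ of the vectors $e_w$.

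The symbol of $Y$ remains zero when all columns outside $E$ are fixed. By Lemma~\ref{L:coords}, it follows that $\E[Y\,P(U)]=0$ for every polynomial $P$ of degree less than $R$.

By telescoping, $\tau_U-1$ is a sum of at most $\ell$ terms $\pm\tau_{U'}\nabla_{e_w}$, where each $U'$ is again a signed sum of at most $\ell$ vectors $e_w$. Iterating $R$ times gives Newton's formula
\[
\tau_U=\sum_{|\alpha|<R}\ \prod_w\binom{U(w{-})}{\alpha_w}\nabla_{e_w}^{\alpha_w}+\mathrm{Rem}_U .
\]
The remainder is a sum of at most $\ell^R$ signed translates of products of $R$ operators $\nabla_{e_w}$. The first sum vanishes after multiplying by $Y$ and taking expectations.

Let $\mu$ be the conditional law of $\hF_0$. Since $\|\nabla_\gamma\beta_\gamma^{*q}\|_1\le2/\sqrt q$, Lemma~\ref{L:smooth} and~\eqref{params} give
\[
\|\mathrm{Rem}_U\,\mu\|_1\le(2\ell)^R\big(\lambda^{-R/4}+e^{-L^2}\big)\le m^{-9}.
\]
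Integrating against $\varphi$ and removing the conditioning proves the lemma.
\end{proof}

\subsubsection{Spreading a local perturbation}

The next lemma replaces a local variable by a function of long averages that has the same symbol. The replacement has a much smaller variance.

\begin{lemma}[Covariance bound]\label{L:cov}
Work under $\Q=\Q_{a,t}$ with $a\le0.6t$. Let $Y$ be local, depend on at most $L^4$ columns, and satisfy $\E|Y|\le m^2$. Suppose that $\sigma_Y=\sum_{r\ge r_0}K_r(z,\dots,z)$, where $r_0\in\{2,3\}$ and~\eqref{Kbounds} holds. If $\|\varphi\|_\infty\le Cm$ and $\lambda^{-1/4}\le\delta\le1$, then
\[
|\E[Y\varphi(\hF)]|\le\delta\,\cD_\Q(\varphi)+\frac{L^CA}{\delta\,m\,\lambda^{r_0-2}}+m^{-4}.
\]
\end{lemma}

\begin{proof}
Choose intervals $I_1,\dots,I_R\subseteq[0.7t,0.9t]$ of length $\lceil m/L^3\rceil$, more than $3Rk$ apart. The variables $\zeta_i$ in these intervals all have the same symbol $\fm(z)$. Put $\fm_1=\mathrm{Id}$, and define tensors for $r_0\le r<R$ by
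\[
G_r=K_r-\sum_{r_0\le q<r}\ \sum_{r_1+\dots+r_q=r}G_q(\fm_{r_1},\dots,\fm_{r_q}).
\]
This recursion says that $\sum_rG_r(\fm(z),\dots,\fm(z))=\sigma_Y(z)$. The inner sum has $\binom{r-1}{q-1}\le R^{r-q}$ terms. By~\eqref{contract}, both norms satisfy $\|G_r\|\le\|K_r\|+\sum_{q<r}L^{C(r-q)}\|G_q\|$. Hence the $G_r$ obey~\eqref{Kbounds}, with a larger $C$.

For $i_1\in I_1,\dots,i_R\in I_R$, the variable $Y-\sum_rG_r(\zeta_{i_1},\dots,\zeta_{i_r})$ is local and has symbol zero. Independence and $\E|Z_i(w)|=1/N$ give
\[
\E|G_r(\zeta_{i_1},\dots,\zeta_{i_r})|\le\|G_r\|_1\,\|(\Sigma^{(1)})^{-1}\|_*^r\le L^{Cr}\le m .
\]
Apply Lemma~\ref{L:match} and average over the indices. Writing $\bar\zeta_j$ for the average over $I_j$, we find that $\E[Y\varphi(\hF)]$ is within $m^{-5}$ of
\begin{equation}\label{spread}
\frac1{|I_1|}\sum_{i\in I_1}\E\big[\langle V,Z_i\rangle\varphi(\hF)\big],
\end{equation}
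where
\[
V=N(\Sigma^{(1)})^{-1}\sum_rG_r(\,\cdot\,,\bar\zeta_2,\dots,\bar\zeta_r).
\]

Fix $i\in I_1$ and put $x=\langle V,Z_i\rangle$. The vectors $Z_i,\bar\zeta_2,\dots,\bar\zeta_R$ are independent. By Lemma~\ref{L:covariances}(c) and the $\ell^2$ bound on $G_r$,
\[
\E x^2\le\frac nN\,\E\|V\|_2^2\le\frac{nA}N\Big(\sum_{r\ge r_0}L^{Cr}\lambda^{-(r-1)/2}\Big)^2\le\frac{L^CA}{m\lambda^{r_0-2}} .
\]
The same lemma and the $*$-norm bound give $|x|\le L^C/\sqrt\lambda\le\delta/2$, except with probability $Re^{-L^4}$. Always $|x|\le(L^CN)^R\le e^{CL^2}$, so the exceptional event contributes less than $m^{-10}$ below.

Let $\gamma_i$ be the change in the counts when column $i$ is set to all-plus, and put $y=\varphi(\hF+\gamma_i)-\varphi(\hF)$. Given the other columns, $x$ has mean zero and $\hF+\gamma_i$ is fixed. Thus $\E[x\varphi(\hF)]=-\E[xy]$. Whenever $|x|\le\delta/2$,
\[
|xy|\le\frac\delta2\,\omega(y)+\frac2\delta\,x^2 .
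\]
Finally, condition on the $2k-1$ columns that determine $\gamma_i$. Lemma~\ref{L:compare} gives $\E\,\omega(y)\le2\cD_\Q(\varphi)+m^{-10}$. Substituting these bounds in~\eqref{spread} proves the lemma.
\end{proof}

\subsection{The relative entropy bound}

Let $\rho$ be the law of $F$ under $\Q_{\lfloor m/2\rfloor,m}$.

\begin{lemma}[A law close to both trees]\label{L:KL}
For $j=1,2$, we have $D(\rho\|\cL^{(j)})\le CA$. If $k\to\infty$, then $D(\rho\|\cL^{(j)})\le(1/8+o(1))\Lambda$.
\end{lemma}

\begin{proof}
We compare $\Q_{a^*,m}$ with $\Q_{0,m}$, for $a^*\in\{\lfloor m/2\rfloor,\lceil m/2\rceil\}$. This handles the first tree. The second follows by exchanging the trees and reversing the columns.

\smallskip
\noindent\emph{The interpolation.}
Let $g=\lceil L^3\rceil$. Choose times $t_0<\dots<t_{j_*}=m$ with spacing $g$ and $t_0\in[m/L,m/L+g)$. Put $a_0=3Rk$ and
\[
a_j=\Big\lfloor a_0+(a^*-a_0)\frac{t_j^2-t_0^2}{m^2-t_0^2}\Big\rfloor .
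\]
Then $a_j\le0.6t_j$, and $a_{j+1}-a_j\le(1+o(1))g\,t_j/m$ uniformly in $j$. Let $\mu_j,\pi_j$ be the laws of $\hF$ under $\Q_{a_j,t_j}$ and $\Q_{0,t_j}$. Define $\varphi_j=\log(\mu_j/\pi_j)$ as in Lemma~\ref{L:diss}, and set
\[
D_j=D(\mu_j\|\pi_j),\qquad\cD_j=\cD_{\Q_{a_j,t_j}}(\varphi_j).
\]
By data processing and~\eqref{params}, $D_0\le Ca_0\le Ck^2$.

In step $j$ we work under $\Q=\Q_{a_j,t_{j+1}}$. Put $d=a_{j+1}-a_j$ and let $Y$ be as in Lemma~\ref{L:symbol}(b). Then $\mu_{j+1}$ is the law of $\hF$ under $(1+Y)\Q$. Lemma~\ref{L:compare} gives $\cD_\Q(\varphi_{j+1})\le2\cD_{j+1}+m^{-10}$.

\smallskip
\noindent\emph{A first bound.}
The law of $\hF$ under $\Q$ is $\mu_j^+$. Apply Lemma~\ref{L:info}(a), then Lemma~\ref{L:diss}, and then Lemma~\ref{L:cov} with $r_0=2$ and $\delta=1/L$. This gives
\begin{align*}
D_{j+1}&\le D(\mu_j^+\|\pi_{j+1})+\E[Y\varphi_{j+1}(\hF)]\\
&\le D_j-c\,\cD_j+\frac2L\cD_{j+1}+\frac{L^CA}m .
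\end{align*}
Lemma~\ref{L:diss} also gives $D_{j_*}\ge c\,\cD_{j_*}-m^{-10}$. Summing over $j$ and absorbing the terms with coefficient $2/L$, we obtain
\begin{equation}\label{energy}
\sum_{j\le j_*}\cD_j\le L^CA .
\end{equation}

\smallskip
\noindent\emph{The sharp bound.}
We now tilt the new columns so as to cancel the quadratic term of $\sigma_Y$. Let $I\subseteq[1,t_j]$ and $I'\subseteq(t_j,t_{j+1}]$ consist of the indices at distance more than $3Rk$ from $0,a_j,t_j$ and $t_{j+1}$. Then $|I|\sim t_j$ and $|I'|\sim g$. For $i\in I$ and $i'\in I'$, put
\[
h_{ii'}=\frac d{2N}\langle\Delta\zeta_i,\zeta_{i'}\rangle,
\]
and let $h$ be the average of these variables.

By Lemma~\ref{L:symbol}, the symbol of $Y-h_{ii'}$ starts in degree $3$. It obeys~\eqref{Kbounds}, because $\|\Delta\|_*\le2n$ and $\|\Delta\|_2\le C\sqrt A$. Also $\E|Y-h_{ii'}|\le2+CNd\le m^2$. Apply Lemma~\ref{L:cov} with $r_0=3$ and $\delta=\lambda^{-1/4}$, and average:
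\begin{equation}\label{residual}
|\E[(Y-h)\varphi_{j+1}(\hF)]|\le2\lambda^{-1/4}\cD_{j+1}+\frac{L^CA}{m\lambda^{3/4}}+2m^{-4}.
\end{equation}
The $h_{ii'}$ are orthogonal, and each has second moment at most $d^2\Gamma/4$. Hence
\[
\E h^2\le\frac{d^2\Gamma}{4|I||I'|}\le(1+o(1))\frac{g\,t_j}{4m^2}\,\Gamma .
\]

Let $\tilde h=h$ if the average of $\zeta_i$ over $I$ satisfies the sup-norm bound of Lemma~\ref{L:covariances}(c), and let $\tilde h=0$ otherwise. Then $|\tilde h|\le L^C/\sqrt\lambda=o(1)$ and $\E|h-\tilde h|\le m^{-10}$. Moreover, $\tilde h$ has mean zero given the first $t_j$ columns. So $(1+\tilde h)\Q$ is a probability measure with the same marginal as $\Q$ on those columns. Let $\tilde\mu$ be the law of $\hF$ under it. The chain rule, convexity and data processing give
\[
D(\tilde\mu\|\pi_{j+1})\le D_j+\E[(1+\tilde h)\log(1+\tilde h)]\le D_j+(1+o(1))\frac{g\,t_j}{8m^2}\,\Gamma .
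\]
By Lemma~\ref{L:info}(a),
\[
D_{j+1}\le D(\tilde\mu\|\pi_{j+1})+\E[(Y-\tilde h)\varphi_{j+1}(\hF)].
\]
Sum over $j$, using~\eqref{energy}, \eqref{residual} and $\sum_{j<j_*}g\,t_j\le m^2/2$. The result is
\[
D_{j_*}\le Ck^2+(1+o(1))\frac\Gamma{16}+L^C\lambda^{-1/4}A .
\]
Since $F$ is a function of $\hF$, both claims follow from Lemma~\ref{L:covariances}(b).
\end{proof}

\subsection{A matching test}\label{S:test}

In this subsection $k\to\infty$. Let $\Delta_s$ denote the blocks of $\Delta$. Define radial matrices $B$ and $H$ by the blocks
\[
B_s=(1-e^{-s/\sqrt k})^{10}\Delta_s,\qquad H_s=(1+n\bar\theta^s)B_s^2 .
\]
Their multipliers are combinations of boundedly many functions $\rho^s$, with $\rho\in[0,1]$ and bounded coefficients. Also $\|B_s\|_\op\le C(s/\sqrt k)^{10}\theta^s$. Therefore
\begin{equation}\label{BH}
\begin{gathered}
\|B\|_*,\|H\|_*\le C,\qquad\|B\|_\op^2,\|H\|_\op\le Ck^{-10},\\
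\|B\|_2^2,\ \tr H\le CA,\qquad\|H\|_2^2\le Ck^{-10}A .
\end{gathered}
\end{equation}
Under any hybrid law, $B\Sigma_iB\preceq H$ and $|\tr(B\Sigma_i)|\le CA$. The latter holds because the entries of $B_s$ vanish outside discordant pairs. Discarding the blocks with $s\le k^{2/3}$, as in Lemma~\ref{L:covariances}(b), gives
\begin{equation}\label{traces}
\tr(B\Delta)=2\Lambda+o(A),\qquad\tr(H\Sigma_i)=2\Lambda+o(A)\quad\text{uniformly in }i.
\end{equation}

Let $\xi^\circ$ be $M/\sqrt\lambda$ with each coordinate clipped to $[-\lambda^{1/6},\lambda^{1/6}]$. Our statistic is
\[
\Psi=\frac{\langle\xi^\circ,B\xi^\circ\rangle-\tr(B\Sigma^{(1)})}{2\Lambda},
\]
which is a function of $F$.

\begin{lemma}[Moderate deviations]\label{L:test}
For each fixed $y>0$, uniformly in $0\le a\le m$,
\[
\Q_{a,m}\big(|\Psi-a/m|\ge y\big)\le\exp\big(-(y^2/2-o(1))\Lambda\big).
\]
\end{lemma}

\begin{proof}
Put $x=kA$. We may discard any events of total probability $O(k)e^{-x}$, and we do so without further comment. Write $\E_i$ for conditional expectation given the first $i$ columns.

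\smallskip
\noindent\emph{Freezing atypical contexts.}
\emph{Flag} a context $w$ at the first time $i$ at which it has been visited at least $3\lambda$ times or $|\sum_{j\le i}Z_j(w)|\ge\lambda^{2/3}$. Let $\Pi_i$ be the coordinate projection that removes the contexts flagged by time $i-k$. Put
\[
\tilde Z_i=\Pi_iZ_i,\qquad\xi_i=\lambda^{-1/2}\sum_{j\le i}\tilde Z_j .
\]
Then $(\xi_i)$ is a martingale with $\|\xi_i\|_\infty\le2\lambda^{1/6}$, and each of its coordinates moves at most $4\lambda$ times.

The variables $|\tilde Z_i(w)|$ are predictable, and Hoeffding's lemma gives
\[
\E_{i-1}e^{\langle z,\tilde Z_i\rangle}\le\exp\Big(\frac n2\sum_wz_w^2|\tilde Z_i(w)|\Big).
\]
Thus $\E e^{\langle z,\xi_m\rangle}\le e^{C\|z\|_2^2}$ for all $z$. Given a nonzero matrix $K$, substitute $z=\sqrt{2\alpha}\,K^{\mathrm T}\mathbf g$, with $\mathbf g$ standard Gaussian and $\alpha=c/\|K\|_\op^2$. Averaging over $\mathbf g$ gives $\E e^{\alpha\|K\xi_m\|_2^2}\le e^{C\alpha\|K\|_2^2}$. By Doob's inequality, for all $u>0$,
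\begin{equation}\label{subg}
\P\Big(\max_i\|K\xi_i\|_2^2>C(\|K\|_2^2+u\|K\|_\op^2)\Big)\le e^{-u}.
\end{equation}

Let $\cU$ be the set of contexts that are ever flagged. For a fixed set $U$, the total number $\vis(U)$ of visits is a sum of $nk$ binomial variables, one for each leaf and residue modulo $k$. Their total mean is at most $\lambda|U|$. H\"older's and Markov's inequalities give
\[
\P\big(\vis(U)\ge2\lambda|U|+u\big)\le e^{-c(\lambda|U|+u)/k}.
\]
By a union bound, we may assume that $\vis(U)\le2\lambda|U|+Ckx$ for all $U$. Then at most $Ckx/\lambda$ contexts are flagged because of their visits.

Every other flagged context has $|\xi_m(w)|\ge\lambda^{1/6}/2$. By~\eqref{subg}, the probability that $\ell$ such contexts exist is at most $(nN)^\ell e^{-c\ell\lambda^{1/3}}$. We may therefore assume that
\begin{equation}\label{flagged}
|\cU|\le Cx\lambda^{-1/3},\quad\vis(\cU)\le Cx\lambda^{2/3},\quad\max_i\|(B\xi_i)|_{\cU}\|_2^2\le Ck^{-10}x .
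\end{equation}
For the last bound, apply~\eqref{subg} with $u=2x$ to each of the at most $e^x$ sets of rows of $B$ whose size is allowed by the first.

The vector $\xi^\circ-\xi_m$ is supported on $\cU$, so its squared norm is at most $9\lambda^{1/3}|\cU|\le Cx$. By~\eqref{BH} and~\eqref{flagged},
\begin{equation}\label{replace}
|\langle\xi^\circ,B\xi^\circ\rangle-\langle\xi_m,B\xi_m\rangle|\le Ck^{-5}x=o(A).
\end{equation}

\smallskip
\noindent\emph{Martingale decomposition.}
For $K\in\{B,H\}$ and $\ell\le m$, write
\[
\tfrac12\langle\xi_\ell,K\xi_\ell\rangle=\frac1{2\lambda}\sum_{\substack{i,j\le\ell\\|i-j|<k}}\langle\tilde Z_i,K\tilde Z_j\rangle+S^K_\ell,
\qquad S^K_\ell=\frac1{\sqrt\lambda}\sum_{i\le\ell}\langle K\xi_{i-k},\tilde Z_i\rangle .
\]
Removing the tildes in the double sum changes that term by at most $Ck\vis(\cU)/\lambda=o(A)$. After doing so, group its terms by their larger index to obtain $\sum_{i\le\ell}Y_i$. Each $Y_i$ depends on at most $2k$ consecutive columns, and $|Y_i|\le Ck/\lambda$.

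We have $\E|\langle Z_i,KZ_j\rangle|\le CA/N$. For $B$ this follows from~\eqref{collision} and the Cauchy--Schwarz inequality. For $H$ it holds because the entries of a positive semidefinite radial matrix are at most $\tr H/N$ in absolute value. Thus $\sum_i\E Y_i^2\le Ck^2A/\lambda$. Apply Lemma~\ref{L:mart}(a) in each residue class modulo $2k$. The partial sums are then within $Ck^2(\sqrt{xA/\lambda}+x/\lambda)=o(A)$ of their means. Hence, uniformly in $\ell$,
\begin{equation}\label{decomp}
\tfrac12\langle\xi_\ell,K\xi_\ell\rangle=\frac1{2m}\sum_{i=k}^\ell\tr(K\Sigma_i)+S^K_\ell+o(A).
\end{equation}

\smallskip
\noindent\emph{Predictable variations.}
The increments of $S^K$ are bounded by $C\lambda^{-1/3}$. Apply Lemma~\ref{L:mart}(b), with $\epsilon=1/k$, to their conditional variances in each residue class modulo $k$. Since $\Pi_i$ and $\xi_{i-k}$ are determined by the first $i-k$ columns, we may assume that
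\begin{equation}\label{variation}
\langle S^K\rangle_m\le\frac{1+1/k}m\sum_{i=k}^m\|\Sigma_i^{1/2}\Pi_iK\xi_{i-k}\|_2^2+Ck^2x\lambda^{-2/3}.
\end{equation}

For $K=H$, this is at most $Ck^{-10}A$, by~\eqref{BH} and~\eqref{subg}. By Lemma~\ref{L:mart}(a), we may assume that
\[
\max_\ell|S^H_\ell|\le C\big(\sqrt{k^{-10}Ax}+x\lambda^{-1/3}\big)=o(A).
\]
Then~\eqref{traces} and~\eqref{decomp} give $\langle\xi_\ell,H\xi_\ell\rangle=2\Lambda\ell/m+o(A)$, uniformly in $\ell$.

For $K=B$, use this estimate together with $B\Sigma_iB\preceq H$ and the last bound in~\eqref{flagged}. It follows that the $i$th summand in~\eqref{variation} is at most $2\Lambda i/m+o(A)$. Hence $\langle S^B\rangle_m\le(1+o(1))\Lambda$.

Finally, \eqref{traces}, \eqref{replace} and~\eqref{decomp} give $\Psi=a/m+S^B_m/\Lambda+o(1)$. Lemma~\ref{L:mart}(a), applied to $S^B$, completes the proof.
\end{proof}

\subsection{Long words}

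We now drop the restriction on $k$, and keep the notation $L=\log m$.

\begin{lemma}[Completion to a common count vector]\label{L:longupper}
For $1\le k\le m$ and large $m$,
\[
\cE_{m,k}\le Cm\Big(1\wedge\frac{(k-\log_2m)_++\log L}L\Big).
\]
\end{lemma}

\begin{proof}
The all-plus array shows that $\cE_{m,k}\le Cm$, so assume that $k\le2\log_2m$. Let $k'=k\wedge\lfloor\log_2(m/L^8)\rfloor$. Call position $i$ \emph{forced} if $i\bmod k\notin\{0,\dots,k'-1\}$.

Form a directed graph whose vertices are the pairs $(j,y)\in\ZZ_k\times\{\pm\}^{k-1}$ such that $y$, when started at a position congruent to $j$, has a plus at every forced position. Its edges are the analogous pairs with words of length $k$, each joining its prefix to its suffix. The graph has $k2^{k'}$ edges and is strongly connected. In-degrees equal out-degrees, because positions $i$ and $i+k$ are either both forced or both free. Put
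\[
g=\Big\lfloor\frac{m-k+1}{k2^{k'}}\Big\rfloor\ge cL^7,\qquad m'=m-\lceil m/L\rceil .
\]

Under either tree, condition on the event that the first $k-1$ columns and all forced columns up to $m'$ are all-plus. The first $m'$ letters of each row then describe a walk in the graph, from a common starting vertex. The number of uses of a given edge is stochastically at most $1+\mathrm{Bin}(\lceil m'/k\rceil,2^{-k'})$, whose mean is at most $(1-1/L)g+4$. By the Chernoff bound, with probability $1-o(1)$ no row uses any edge more than $g-1$ times.

Remove such a walk from the multigraph having $g$ copies of each edge. What remains is connected, so it has an Eulerian trail from the end of the walk to its start. Extend the row along this trail, and pad it with plus signs to length $m$. The resulting count vector does not depend on the walk. The prescribed extension of all the rows has probability at least $\eta^{m-m'}$.

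One value of $F$ therefore has probability at least
\[
\exp\big(-C(k+m(k-k')/k+m/L)\big)
\]
under both trees. This gives the stated bound.
\end{proof}

\begin{lemma}[A counting test]\label{L:longlower}
If $\log_2m+\log_2L\le k\le m$ and $m$ is large, then $\cE_{m,k}\ge cm(k-\log_2m)/k$.
\end{lemma}

\begin{proof}
Put $r=k-\log_2m$. Choose a discordant pair $\{u,v\}$ and let $\alpha_j=(1-\theta_j(u,v))/2$. By symmetry assume that $\alpha_1<\alpha_2$, and put $\alpha=(\alpha_1+\alpha_2)/2$. Let $\mathsf h$ be the binary entropy function, in bits. Fix $\delta>0$ with $6\delta<\mathsf h(\alpha_2)-\mathsf h(\alpha)$.

A position of a sequence is a \emph{repeat} if the $(k-1)$-mer starting there also starts at an earlier position. Call a sequence \emph{sparse} if it has at most $\delta m$ repeats. This property is determined by the $k$-mer counts, since they determine the number of distinct $(k-1)$-mers.

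If a sequence is not sparse, some residue class modulo $k$ contains $\ell=\lceil\delta m/k\rceil$ repeats. Fix their positions and an earlier occurrence of each. In the $\ell$ disjoint windows, every letter must equal a specified earlier letter. A uniform sequence therefore fails to be sparse with probability at most
\[
k\,2^{2m/k}\,(m2^{1-k})^\ell\le e^{-cmr/k}.
\]

At most $m4^{\delta m}$ sequences share the counts of a given sparse sequence. Indeed, there are at most $m$ choices for the first $(k-1)$-mer. After that, the next letter is forced unless both extensions of the current $(k-1)$-mer occur. This happens at no more than $2\delta m$ steps.

Decide for $T_1$ if rows $u$ and $v$ are sparse and their counts are those of some pair of sequences at Hamming distance at most $\alpha m$. Under $T_1$, the error probability is at most $2e^{-cmr/k}+e^{-cm}$. The number of accepted pairs of rows is at most $m^22^{m(1+\mathsf h(\alpha)+4\delta)}$. Under $T_2$, except with probability $e^{-cm}$, the realized pair has probability at most $2^{-m(1+\mathsf h(\alpha_2)-\delta)}$. So the error probability under $T_2$ is at most $e^{-cm}+m^22^{-\delta m}$.
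\end{proof}

\subsection{Final bounds on the total variation distance}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Parts (ii) and (iii) follow from Lemmas~\ref{L:longupper} and~\ref{L:longlower}.

For part (i), let $\rho$ be the law in Lemma~\ref{L:KL} and put $\ell_j=\log(\rho/\cL^{(j)})$. The three laws have the same support, so
\begin{equation}\label{final}
e^{-\cE_{m,k}}=\E_\rho\,e^{-(\ell_1\vee\ell_2)} .
\end{equation}
Jensen's inequality, Lemma~\ref{L:info}(b) and Lemma~\ref{L:KL} give
\[
\cE_{m,k}\le D(\rho\|\cL^{(1)})+D(\rho\|\cL^{(2)})+2\le CA .
\]

Now let $k\to\infty$. By Lemma~\ref{L:test}, the test that compares $\Psi$ with $1/2$ has both error probabilities at most $e^{-(1/8-o(1))\Lambda}$. Hence $\cE_{m,k}\ge(1/8-o(1))\Lambda$.

For the reverse inequality, fix a small $\epsilon>0$ and let $G=\{|\Psi-1/2|\le\epsilon\}$. Lemma~\ref{L:test} gives $\rho(G)\to1$ and, for large $m$, $\cL^{(j)}(G)\le e^{-(1/8-\epsilon)\Lambda}$. Therefore
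\[
\rho\big(G\cap\{\ell_j<(1/8-2\epsilon)\Lambda\}\big)\le e^{-\epsilon\Lambda}\to0 .
\]
Thus $(1/8-\ell_j/\Lambda)_+\to0$ in $\rho$-probability. By Lemma~\ref{L:info}(b), it also tends to zero in mean. Lemma~\ref{L:KL} gives $\E_\rho\ell_j/\Lambda\le1/8+o(1)$, so $\ell_j/\Lambda\to1/8$ in $\rho$-probability for both $j$. By~\eqref{final}, $\cE_{m,k}\le(1/8+o(1))\Lambda$. Lemma~\ref{L:covariances}(b) now yields~\eqref{main}.
\end{proof}

\section{Concluding remarks}\label{S:conclude}

Theorem~\ref{T:main} shows that, below the transition, longer sequences do not improve the error exponent to first order. In contrast, each additional letter of word length multiplies it by asymptotically $1+\theta^2$.

We have located the transition only within $O(\log\log m)$ of $\log_2m$. Our smoothing argument needs each word to be expected a polylogarithmic number of times, so it cannot close this window. Does~\eqref{main} persist whenever $k\to\infty$ and $m/2^k\to\infty$? We have also not identified the leading constant in part (ii). Finally, the trees here are fixed and the sequences evolve by substitution only. Our interpolation changes the laws of individual columns, so models with insertions and deletions would need a different argument.

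\appendix

\section{Information-theoretic and martingale bounds}

\begin{lemma}\label{L:info}
Let $\mu,\tilde\mu,\pi$ be probability measures with the same finite support, and let $\varphi=\log(\mu/\pi)$.
\begin{enumerate}
\item[(a)] $D(\mu\|\pi)\le D(\tilde\mu\|\pi)+\E_\mu\varphi-\E_{\tilde\mu}\varphi$.
\item[(b)] $\E_\mu(-\varphi)_+\le1$.
\item[(c)] If $\alpha\in[1/4,3/4]$ and the log-odds of $\alpha'$ exceed those of $\alpha$ by $y\in\RR$, then $D(\mathrm{Ber}(\alpha)\|\mathrm{Ber}(\alpha'))\ge c(y^2\wedge|y|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the right side minus the left side is $D(\tilde\mu\|\mu)\ge0$. For (b), note that $(-\varphi)_+\le\pi/\mu$. In (c), the relative entropy equals $\log(1-\alpha+\alpha e^y)-\alpha y$. This function of $y$ is convex, vanishes with its derivative at $0$, and has second derivative bounded below on $[-1,1]$.
\end{proof}

\begin{lemma}\label{L:mart}
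\leavevmode
\begin{enumerate}
\item[(a)] Let $S$ be a martingale started at $0$, with increments bounded by $b$ and predictable variation $\langle S\rangle$. For $u,v>0$,
\[
\P\big(|S_\ell|\ge u\text{ and }\langle S\rangle_\ell\le v\text{ for some }\ell\big)\le2\exp\Big(-\frac{u^2}{2(v+bu)}\Big).
\]
\item[(b)] Let $v_i\in[0,b]$ be a finite adapted sequence. For $0<\epsilon\le1$ and $u>0$,
\[
\P\Big(\sum_iv_i>(1+\epsilon)\sum_i\E_{i-1}v_i+\frac{bu}\epsilon\Big)\le e^{-u}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Freedman's inequality~\cite{Fre}. For (b), convexity gives $\E_{i-1}e^{\epsilon v_i/b}\le\exp((\epsilon+\epsilon^2)\E_{i-1}v_i/b)$. Apply Markov's inequality to the resulting exponential supermartingale.
\end{proof}

\end{document}
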